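\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=158mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\OO}{\mathrm O}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Wflag}{F_{\mathrm W}}
\newcommand{\Eflag}{F_{\mathrm E}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\dg}{^\circ}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=3em,itemsep=3pt,topsep=4pt}

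\title[Positively curved six-manifolds with nonabelian symmetry]{Equivariant reconstruction and curvature obstructions for positively curved six-manifolds with nonabelian symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M$ be a closed simply connected six-manifold of positive sectional curvature on which $\SO(3)$ or $\SU(2)$ acts effectively by isometries. Gao and Liu reduced $M$ to explicit smooth models, except when $\SO(3)$ acts with orbit space $S^3$ and with a noncyclic finite isotropy group. We settle that case. The action is equivariantly diffeomorphic to the irreducible action on $S^6$, on $\CP^3$ or on the quadric threefold, or to the natural action on a projectivized Schwarzenberger bundle over $\CP^2$. We also exclude all triangle graphs, all bigons with nonconsecutive orders, and all but two of the infinitely many lollipop graphs in their list. It follows that $M$ always has torsion-free homology and belongs to an explicit list of diffeomorphism types. As an application, a closed simply connected positively curved six-manifold whose isometry group has dimension at least four is diffeomorphic to $S^6$, $\CP^3$, $S^2\times S^4$, or the Wallach or Eschenburg flag. We do not decide which of the remaining candidates carry invariant positive curvature.
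\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The four classical simply connected six-manifolds of positive sectional curvature are $S^6$, $\CP^3$, the Wallach flag $\Wflag=\SU(3)/T^2$, and the Eschenburg flag $\Eflag$. Each has a nonabelian isometry group, and one would like to know whether this property characterizes them. In dimension four a circle of isometries already determines the manifold \cite{HK,GW}. In dimension six a three-torus leaves only $S^6$ and $\CP^3$ \cite{GS}, but nonabelian symmetry guarantees no more than an action of $\SO(3)$ or $\SU(2)$.

Liu \cite{Liu} determined the orbit spaces and Euler characteristics of such actions. Khalili Samani--Radeschi \cite{KSR} listed the singular graphs of positively curved cohomogeneity-three quotients without boundary. Gao and Liu \cite{GL} combined these results and identified the underlying smooth manifold in all cases but three. The exceptions are the $\SO(3)$ actions whose graph is a $Y$, a lollipop, or a theta graph. For these they obtained rational invariants, and left the integral homology and the smooth type open. They also singled out
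\begin{equation}\label{eq:target}
 S^6,\qquad \CP^3,\qquad S^2\times S^4,\qquad \Wflag,\qquad \Eflag
\end{equation}
as the target of a final classification. We complete the reconstruction, shorten the list of graphs, and prove that \eqref{eq:target} is correct as soon as there is one more Killing field.

Recent constructions suggest that some of the surviving candidates may be positively curved. Brendle--Hung \cite{BH} report positive curvature on $S^2\times S^2$. Jiang \cite{Jiang} reports an $\SU(2)$-invariant positively curved metric on $S^2\times S^3$, so that the five-dimensional analogue of the question above has a negative answer. Neither preprint is used in our proofs.

\subsection{Hypotheses, notation, and models}
Our standing assumption is
\begin{equation}\label{eq:H}
 \begin{gathered}
 M^6\text{ is closed, simply connected, and has }\sec>0,\\
 G=\SO(3)\text{ or }\SU(2)\text{ acts on }M\text{ effectively by isometries}.
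 \end{gathered}
\end{equation}
We follow the notation of \cite{GL}. Thus $X=M/G$, the set of nonprincipal orbits is $\Sigma\subset X$, and $T\subset G$ is a maximal torus with weight planes $\C_j$. The cyclic and dihedral rotation groups of orders $m$ and $2m$ are $C_m$ and $D_m$. An \emph{edge of order $m$} consists of orbits with isotropy $C_m$. A \emph{circle vertex with slice $(p,q)$} is an orbit $G/T$ with slice $\C_p\oplus\C_q$, where $p,q\ge1$. A \emph{finite vertex} is an orbit with finite noncyclic isotropy.

For $G=\SO(3)$ and coprime positive parameters put
\[
 N_{p,q}=G\times_TS(\R\oplus\C_p\oplus\C_q),\qquad
 P_{a,b}=G\times_T\PP(\C_0\oplus\C_a\oplus\C_{a+b}).
\]
Let $E_n$ be the linear $S^2$-bundle over $S^4$ with Pontryagin number $4n$, so that $E_0=S^2\times S^4$ and $E_1=\CP^3$. The manifolds $M_k$ of \cite{GL}, $k$ odd, are recalled in Proposition~\ref{prop:inputrest}.

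The other models come from irreducible representations. Let $S^6$ be the unit sphere in the space of harmonic cubics on $\R^3$. Let $R_m$ be the space of complex binary forms of degree $m$. Then $\SO(3)$ acts on $\CP^3=\PP(R_3)$, on the invariant quadric $Q^3\subset\PP(R_4)$, and on
\begin{equation}\label{eq:Wm}
 W_m=\bigl\{([q],[f])\in\PP(R_2)\times\PP(R_m):\ q(\partial_y,-\partial_x)f=0\bigr\},\qquad m\ge2 .
\end{equation}
The manifold $W_m$ is the projectivization of a Schwarzenberger bundle over $\CP^2$ \cite{Schw}, and $W_2=\Wflag$.

\subsection{The main results}
\begin{theorem}[$\SO(3)$ and a spherical quotient]\label{thm:main}
Assume \eqref{eq:H}, with $G=\SO(3)$ and $X\cong S^3$. Then $M$ is equivariantly diffeomorphic to exactly one of the following:
\begin{enumerate}
\item $S^6$, with one singular orbit;
\item $\CP^3$, $Q^3$, $N_{1,m}$ $(m\ge1)$, or $N_{m,m+1}$ $(m\ge2)$, with two singular orbits;
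\item $P_{m,1}$ $(m\ge1)$ or $W_m$ $(m\ge2)$, with three singular orbits.
\end{enumerate}
Every action in this list preserves a metric of nonnegative sectional curvature.
\end{theorem}

\begin{theorem}[Four Killing fields]\label{thm:four}
Let $M^6$ be closed, simply connected, and positively curved. If $\dim\Isom(M)\ge4$, then $M$ is diffeomorphic to one of the five manifolds in \eqref{eq:target}. If $\dim\Isom(M)\ge5$, then $M$ is diffeomorphic to $S^6$, $\CP^3$, or $\Wflag$.
\end{theorem}

\begin{corollary}\label{cor:global}
A manifold satisfying \eqref{eq:H} is diffeomorphic to exactly one of
\[
 S^6,\quad Q^3,\quad E_n\ (n\ge0),\quad S^2\times\CP^2,\quad
 M_k\ (k\ge1\text{ odd}),\quad W_m\ (m\ge2),\quad \Eflag .
\]
In particular its integral cohomology is torsion-free and concentrated in even degrees, and $\chi(M)=2$ only if $M$ is the standard sphere.
\end{corollary}

These results stop short of proving \eqref{eq:target} under \eqref{eq:H} alone. Section~\ref{sec:global} states what remains.

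\subsection{Relation to the results of Gao and Liu}
Table~\ref{tab:compare} compares Theorem~\ref{thm:main} with \cite[Theorem~1.1]{GL}. We take from \cite{GL} the list of graphs, the reconstruction of the cyclic cases, and the treatment of ball quotients and of $\SU(2)$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Type & Graph & Conclusion in \cite{GL} & Conclusion here\\
\midrule
I, II & two points, interval & $N_{1,m}$ & unchanged\\
III & bigon & $N_{p,q}$, $p,q\ge2$ & only $N_{m,m+1}$\\
IV, VI & path, point and interval & $P_{m,1}$ & unchanged\\
V & triangle & $P_{a,b}$, $a,b\ge2$ & impossible\\
VII & $Y$ & rational invariants & $W_m$\\
VIII & lollipop (five kinds) & rational invariants & only $\CP^3$ and $Q^3$\\
IX & theta & rational homology sphere & $S^6$\\
\bottomrule
\end{tabular}
\medskip
\caption{The nine families for $\SO(3)$ with orbit space $S^3$.}\label{tab:compare}
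\end{table}

Two of our tools adapt earlier ideas. Lemma~\ref{lem:matching} extends the adjoint-weight matching that Gao and Liu found for $\SU(2)$ \cite[Theorem~5.1]{GL}; a related principle underlies Wilking's isotropy lemma \cite{Wilking}. Their proof uses totally geodesic singular orbits at both ends of an edge. Ours takes place at a single point, and so applies also to $\SO(3)$, to edges ending at finite vertices, and to circle subgroups. Lemma~\ref{lem:cover} follows the branched-cover method of Grove--Wilking \cite{GW}, which was brought to cohomogeneity three in \cite{KSR}.

The octahedral lollipop is excluded by a sharpening of the angle count of Hsiang--Kleiner \cite{HK} that also uses side lengths. The reconstruction is a direct equivariant gluing argument, and needs no prior control of torsion. The projective models are classical: see Mukai--Umemura \cite{MU} for threefolds with polyhedral stabilizer, and Hitchin \cite{Hitchin} for Schwarzenberger bundles and dihedral stabilizers.

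\section{Geometric and topological tools}\label{sec:tools}

\subsection{Results taken from the literature}
\begin{proposition}[{\cite[Theorem~1.1 and Section~3]{GL}}]\label{prop:input}
Assume \eqref{eq:H}, with $G=\SO(3)$ and $X\cong S^3$. Principal isotropy is trivial. Every singular orbit is a circle vertex, whose slice weights are coprime and are the orders of the incident edges, completed by ones. The slice at a finite vertex is a faithful orientation-preserving representation on $\R^3$. If there is no finite vertex, then $M$ is equivariantly diffeomorphic to some $N_{p,q}$ or $P_{a,b}$. Otherwise $\Sigma$ is one of the following graphs.
\begin{enumerate}
\item[\textup{VII.}] A vertex $D_m$, $m\ge2$, is joined to three circle vertices by edges of orders $2,2,m$.
\item[\textup{VIII.}] A finite vertex $\Gamma$ is joined to one circle vertex by two edges of orders $2,k$, and to another by an edge of order $\ell$. The triple $(\Gamma,k,\ell)$ is $(D_k,k,2)$ with $k\ge3$ odd, or one of $(A_4,3,3)$, $(S_4,3,4)$, $(A_5,3,5)$, $(A_5,5,3)$.
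\item[\textup{IX.}] Vertices $D_3$ and $A_4$ are joined by edges of orders $2$ and $3$. A circle vertex is joined to $D_3$ by an edge of order $2$ and to $A_4$ by an edge of order $3$.
\end{enumerate}
The model $S^6$ has type \textup{IX}, and the model $\CP^3$ has type \textup{VIII} with $\Gamma=D_3$.
\end{proposition}

\begin{proposition}[{\cite{Liu}, \cite[Theorems~1.2, 1.3 and Section~4]{GL}}]\label{prop:inputrest}
Assume \eqref{eq:H}.
\begin{enumerate}
\item If $M^G\ne\emptyset$, then $M$ is diffeomorphic to $S^6$ or $\CP^3$.
\item If $G=\SU(2)$, then $M$ is diffeomorphic to a manifold in \eqref{eq:target}.
\item Suppose $G=\SO(3)$, $M^G=\emptyset$, and $X\not\cong S^3$. Then $X\cong B^3$, and the preimage of $\partial X$ is a submanifold $F=G/T\times S^2$. Over $\{eT\}\times S^2$ its normal bundle is a complex line bundle of $T$-weight one; let $k$ be its degree. If $k=2n$, then $M\cong E_{|n|}$. If $k$ is odd, then $X$ has an interior circle vertex with slice $(1,1)$, and $M$ is a manifold $M_{|k|}$ that depends only on $|k|$.
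\end{enumerate}
\end{proposition}

We use three further classification and existence theorems. Let $M^6$ be closed, simply connected, and positively curved. By Grove--Searle \cite{GS}, $\Isom(M)$ has rank at most three, and $M$ is diffeomorphic to $S^6$ or $\CP^3$ if the rank is three or if some circle of isometries has a fixed component of codimension two. By Verdiani \cite{Verdiani}, the same conclusion holds if $M$ has an isometric action of cohomogeneity one. By Grove--Ziller \cite{GZ}, a closed cohomogeneity-one manifold whose two singular orbits have codimension two has an invariant metric of nonnegative curvature.

\subsection{Matching along a fixed surface}
Write $\mathfrak g=\mathfrak t\oplus\mathfrak m$, and let $A^*$ be the Killing field of $A\in\mathfrak g$.

\begin{lemma}\label{lem:matching}
Assume \eqref{eq:H} and $M^G=\emptyset$. Let $S^1$ act isometrically on $M$, possibly trivially, commuting with $G$. Let $C\subset T\times S^1$ be a closed subgroup for which $\mathfrak m$ is an irreducible real representation. If $S$ is a two-dimensional component of $M^C$, then the normal representation of $C$ along $S$ is $\mathfrak m\oplus\mathfrak m$.
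\end{lemma}
\begin{proof}
For $x\in S$ the evaluation map $\mathfrak m\to T_xM$ is $C$-equivariant. It is nonzero, because $\mathfrak m$ generates $\mathfrak g$ and $x\notin M^G$. Hence it is injective, and its image $\mathcal E_x$ is normal to $S$. Let $A,B$ be an orthonormal basis of $\mathfrak m$. An invariant inner product on $\mathfrak m$ is unique up to scale. So along $S$ the fields $A^*,B^*$ are orthogonal and have a common length $f>0$.

Suppose the conclusion fails. Then $\mathcal E_x$ is a full isotypic component of $T_xM$ for every $x\in S$, so $\mathcal E$ is parallel along $S$. Let $x$ be a minimum point of $f$ on $S$. Choose a unit vector $v\in T_xS$ orthogonal to $[A^*,B^*]_x$. We have $\ang{\nabla_vA^*,A^*}=0$, and
\begin{align*}
 \ang{\nabla_vA^*,B^*}+\ang{\nabla_vB^*,A^*}&=v\ang{A^*,B^*}=0,\\
 \ang{\nabla_vA^*,B^*}-\ang{\nabla_vB^*,A^*}&=\ang{[A^*,B^*],v}=0,
\end{align*}
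where the second line uses the Killing equation. As $\nabla_vA^*\in\mathcal E_x$, it follows that $\nabla_vA^*=0$. The geodesic with initial vector $v$ stays in $S$, and $A^*$ is a Jacobi field along it. Therefore
\[
 \tfrac12(f^2)''(0)=|\nabla_vA^*|^2-f^2\sec(v,A^*)<0,
\]
which is impossible at a minimum.
\end{proof}

\subsection{Links and branched covers}
The link, or space of directions, of a circle vertex with slice $(p,q)$ is the surface of revolution
\[
 dt^2+\rho(t)^2d\phi^2,\qquad
 \rho^{-2}=\frac{p^2}{\sin^2t}+\frac{q^2}{\cos^2t},\qquad
 0\le t\le\frac\pi2,\quad\phi\in\R/2\pi\Z .
\]
From this formula, using Cauchy--Schwarz for the first inequality,
\begin{equation}\label{eq:rho}
 \rho\le\frac1{p+q},\qquad \rho\le\frac{\sin t}{p},\qquad
 \rho\le\frac{\sin t\cos t}{\min(p,q)} .
\end{equation}
A point of an Alexandrov space is \emph{small} if the three mutual distances of any three points of its link add up to at most $\pi$. A space of curvature at least $\kappa>0$ has at most three small points, since the twelve angles of the four triangles on four points add up to more than $4\pi$ \cite{HK,GW}.

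By the last inequality in \eqref{eq:rho}, the round sphere $S^2(1/2)$ maps onto the link of a circle vertex without increasing distances. When $p,q\ge2$ the same is true of the double cover of the link branched at its poles, whose warping function is $2\rho$. All these links therefore have diameter at most $\pi/2$ and belong to small points.

\begin{lemma}\label{lem:cover}
Let $\SO(3)$ act isometrically on a closed Riemannian six-manifold, with $X\cong S^3$ and with orbit structure of type \textup{VIII} or \textup{IX}. Suppose $X$ has curvature at least $\kappa>0$. Let $\Theta\subset\Sigma$ be the union of the cycles. Let $Y\to X$ be the covering branched along $\Theta$ with deck group $H_1(X\setminus\Theta;\Z/2)$, with the lifted length metric. Then $Y$ has curvature at least $\kappa$. Moreover $\Theta$ is an unknotted circle in type \textup{VIII} and a planar theta graph in type \textup{IX}.
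\end{lemma}
\begin{proof}
The deck group is $\Z/2$ or $(\Z/2)^2$, the branching index along each edge of $\Theta$ is two, and $Y$ is a closed three-manifold. For a single cycle the curvature bound is \cite[Proposition~2.14]{KSR}. The following argument treats both cases.

Let $Y_0\subset Y$ be the preimage of the principal stratum and of the open edges of order two in $\Theta$. Along such an edge $Y$ is an orbifold chart of $X$. Thus $Y_0$ is a smooth Riemannian manifold with $\sec\ge\kappa$, and it is dense in $Y$.

We claim that a shortest path between two points of $Y_0$ stays in $Y_0$. Otherwise let $z$ be its first point outside $Y_0$. By the slice theorem, small balls about $z$ are $(1+o(1))$-bi-Lipschitz to balls in the cone over a surface $L$, which is a possibly branched cover of the corresponding link in $X$. The path reaches $z$ radially, along a direction $\xi\in L$. Since it continues to minimize, $L$ has a point at distance $\pi$ from $\xi$. So $z$ does not lie over a circle vertex.

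Hence $L$ is a spherical cone surface with all cone angles at most $2\pi$. The angle at $\xi$ is $2\pi$, because the path arrives from $Y_0$. By the maximal diameter theorem $L$ is the suspension of a circle of length $2\pi$, that is, a round sphere. But $z$ lies over the closure of an edge of order at least three, or over an edge outside $\Theta$. Such an edge gives $L$ a cone angle smaller than $2\pi$. This proves the claim.

The completion of a geodesic space that locally has curvature at least $\kappa$ has curvature at least $\kappa$ \cite{Petrunin}. Applied to $Y_0$, this gives the bound for $Y$.

The circle vertices lift to three small points of $Y$ in type VIII, and to two in type IX. The universal cover of $Y$ also has at most three small points, so $Y$ is simply connected. By the Poincar\'e conjecture $Y\cong S^3$, and the deck action is conjugate to an orthogonal action \cite{DL}. It preserves orientation and has a fixed point, so it is the suspension of the action of $C_2$ or $D_2$ on $S^2$. The branch sets of these actions are the unknot and the planar theta graph.
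\end{proof}

\section{$\SO(3)$ actions with orbit space $S^3$: the admissible graphs}\label{sec:graphs}

In this section \eqref{eq:H} holds, $G=\SO(3)$, and $X\cong S^3$.

\subsection{Slice weights}
Call the slice at a finite vertex $\Gamma$ \emph{standard} if it is isomorphic to the representation given by the inclusion $\Gamma\subset\SO(3)$.

\begin{proposition}\label{prop:weights}
Every circle vertex has slice $(1,m)$ or $(m,m+1)$, and every finite vertex of type $D_m$ or $A_4$ has standard slice. Consequently an action without finite vertices is $N_{1,m}$, $N_{m,m+1}$, or $P_{m,1}$, and in type \textup{VIII} one has $k=3$.
\end{proposition}
\begin{proof}
For $m\ge3$ the group $C_m$ acts irreducibly on $\mathfrak m=\C_1$. Consider a circle vertex with slice $(p,q)$, where $p\le q$; we may assume $q\ge3$. The tangent representation at a $T$-fixed point is $\C_1\oplus\C_p\oplus\C_q$. The component of $M^{C_q}$ through this point is a surface with normal representation $\C_1\oplus\C_p$. By Lemma~\ref{lem:matching}, $p\equiv\pm1\pmod q$, so $p=1$ or $p=q-1$.

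At a vertex $D_m$ with $m\ge3$, the same lemma shows that $C_m$ acts on the slice as $\R\oplus\C_1$. This determines the slice. The groups $D_2$ and $A_4$ have only one faithful orientation-preserving representation on $\R^3$.

The model $P_{a,b}$ has a circle vertex with slice $(a,a+b)$, so $a=1$ or $b=1$. Complex conjugation of the fibers, with a reversal of the coordinates, identifies $P_{a,b}$ with $P_{b,a}$. A graph of type VIII has a circle vertex with slice $(2,k)$, $k\ge3$, so $k=3$.
\end{proof}

\subsection{The octahedral and icosahedral lollipops}
\begin{lemma}\label{lem:polyhedral}
For $\Gamma=S_4$ or $A_5$, the diameter of $S^2/\Gamma$ is at most $55\dg$. Every point lies within $45\dg$ of the cone point of order two if $\Gamma=S_4$, and within $32\dg$ if $\Gamma=A_5$.
\end{lemma}
\begin{proof}
The quotient is the double of a right-angled spherical triangle $\Delta$, and the cone point of order two is the right-angled vertex. For $S_4$ the legs are $35.26\ldots\dg$ and $45\dg$, and the hypotenuse is $54.73\ldots\dg$. For $A_5$ these lengths are $20.90\ldots\dg$, $31.71\ldots\dg$, and $37.37\ldots\dg$. The second assertion follows from the convexity of spherical caps.

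Let $v_1,v_2,v_3$ be the vertices of $\Delta$, and let $r_i$ be the reflection in the side opposite $v_i$. A point of $\Delta$ is a nonnegative combination of the $v_j$ with coefficient sum at least one. Hence $\ang{x,y}\ge\cos55\dg$ for $x,y\in\Delta$, which handles two points on one sheet of the double.

For points on opposite sheets, the cosine of the distance is at least
\[
 \max_i\ang{x,r_iy}\ \ge\ \tfrac13\sum_i\ang{x,r_iy}.
\]
The bilinear form on the right equals $\ang{v_j,v_k}$ on $(v_j,v_k)$ for $j\ne k$, since each $r_i$ fixes $v_j$ or $v_k$. On $(v_j,v_j)$ it equals $(2+\cos2h_j)/3\ge2/3$, where $h_j\le45\dg$ is the altitude from $v_j$. All these values exceed $\cos55\dg$, and hence so does the value on $(x,y)$.
\end{proof}

\begin{proposition}\label{prop:polyhedral}
Type \textup{VIII} does not occur with $\Gamma=S_4$ or $\Gamma=A_5$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:weights} the cycle has orders $2,3$. Let $Y$ be the double cover of Lemma~\ref{lem:cover}, with deck involution $\tau$. Let $a,b\in Y$ lie over the circle vertex and the finite vertex of the cycle. Let $c$ and $c'=\tau c$ lie over the other circle vertex. The points $a,b$ are fixed by $\tau$, and $a,c$ are small.

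We use Euclidean comparison angles. Each is at most the angle between any two shortest paths representing the adjacent sides. Let $A,B,C$ be the comparison angles of the triangle $abc$, which are also those of $abc'$. Let $2\alpha$ and $2\beta$ be the comparison angles at $a$ and $b$ of the isosceles triangles $cac'$ and $cbc'$. The three comparison angles at $c$ are then
\begin{equation}\label{eq:atc}
 C=180\dg-A-B,\qquad 90\dg-\alpha,\qquad 90\dg-\beta .
\end{equation}
Smallness of $a$ and of $c$ gives, respectively,
\begin{equation}\label{eq:small}
 A+\alpha\le90\dg,\qquad A+B+\alpha+\beta\ge180\dg .
\end{equation}

The distances between $a,b,c$ equal those between their images in $X$. So $B\le55\dg$ by Lemma~\ref{lem:polyhedral}. Next take a shortest path from $b$ to $c$ and its image under $\tau$. Their initial directions have the same distance from the branch point over the cone point of order two. Hence $\beta\le45\dg$ for $S_4$ and $\beta\le32\dg$ for $A_5$. On the other hand, \eqref{eq:small} gives
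\[
 \beta\ge90\dg-B\ge35\dg .
\]
This excludes $A_5$.

Now let $\Gamma=S_4$. A direction at $a$ and its image under $\tau$ are joined by half of a parallel in the doubled link. This arc has length $2\pi\rho\le2\pi/5$ by \eqref{eq:rho}, so $\alpha\le36\dg$. By \eqref{eq:small},
\[
 89\dg-\beta\le A\le90\dg .
\]
The comparison triangles satisfy $|ac|\sin\alpha=\frac12|cc'|=|bc|\sin\beta$ and $|ac|\sin A=|bc|\sin B$. Therefore
\begin{equation}\label{eq:sines}
 \sin\beta\sin A=\sin\alpha\sin B .
\end{equation}
If $40\dg\le\beta\le45\dg$, then
\[
 2\sin\beta\sin A\ge\cos(89\dg-2\beta)-\cos89\dg\ge\cos9\dg-\cos89\dg>0.97,
\]
whereas $2\sin\alpha\sin B\le2\sin36\dg\sin55\dg<0.964$. So $\beta<40\dg$ and $A>49\dg$. Now \eqref{eq:sines} gives $\sin\alpha\ge\sin35\dg\sin49\dg>\sin25\dg$, and hence $C\ge90\dg+\alpha-B>60\dg$. All three angles in \eqref{eq:atc} thus exceed $50\dg$. The link of $c$ therefore contains three points at mutual distances greater than $50\dg$.

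This link has $(p,q)=(4,1)$. Two of its points with coordinates $t\le t'$ have a distance $d$ satisfying
\[
 d\le t',\qquad d^2\le(t'-t)^2+(36\dg)^2,\qquad d\le180\dg-t-t' .
\]
For the first bound, follow the parallel at $t$, half of which has length $\pi\rho(t)\le t$, and then a meridian. For the second, follow a straight line in the coordinates $(t,\phi)$ and use $\rho\le1/5$. For the third, pass through the pole $t=\pi/2$.

Let $t_1\le t_2\le t_3$ be the coordinates of our three points. The first bound gives $t_2>50\dg$. The second gives $t_3-t_2>34\dg$, since $34^2+36^2<50^2$. By the third, the last two points are less than $46\dg$ apart. This is a contradiction.
\end{proof}

\section{$\SO(3)$ actions with orbit space $S^3$: smooth reconstruction}\label{sec:reconstruction}

Throughout this section $G=\SO(3)$. The graphs with a finite vertex that survive Section~\ref{sec:graphs} are
\begin{equation}\label{eq:survivors}
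 \text{VII}\ (m\ge2),\qquad \text{VIII with }\Gamma=D_3,\qquad
 \text{VIII with }\Gamma=A_4,\qquad \text{IX}.
\end{equation}
We show that each determines at most one action, and then exhibit the actions.

\subsection{The graph determines the action}
\begin{proposition}\label{prop:unique}
Let $M,M'$ be closed smooth six-dimensional $G$-manifolds with trivial principal isotropy, with orbit spaces $X,X'\cong S^3$, and with the same weighted graph from \eqref{eq:survivors}. Suppose that in both the finite vertices have standard slices, and that the union of the cycles, if any, is an unknotted circle or a planar theta graph. Then $M$ and $M'$ are equivariantly diffeomorphic.
\end{proposition}
\begin{proof}
Write $R_\theta\in T$ for the rotation through $\theta$, and fix a half-turn $w\in N_G(T)\setminus T$. Identify $N_G(T)$ with $\OO(2)$.

Consider a tube $G\times_KD(V)$ with slice representation $\varrho$. A pair $(n,u)\in N_G(K)\times\OO(V)$ with $u\varrho(h)u^{-1}=\varrho(nhn^{-1})$ for all $h\in K$ defines the linear equivariant automorphism
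\[
 [g,v]\longmapsto[gn^{-1},uv].
\]
Every edge meets a finite vertex, so the cross-section of an edge of order $m$ is $Z_m=G\times_{C_m}D(\C_1)$. Its linear automorphisms form a group $\mathcal G_m$. They are given by the pairs $(n,u)\in\OO(2)\times\OO(2)$, subject to $\det n=\det u$ when $m\ge3$. The signs $\det n$ and $\det u$ distinguish the components of $\mathcal G_m$. The second sign records the effect on the orientation of the disk $Z_m/G$.

Apply the equivariant tubular neighborhood theorem \cite[Chapter~VI]{Bredon} first to the vertices and then to the edges. The nonprincipal set of $M$ acquires a neighborhood $N$ made of vertex tubes and edge tubes $[0,1]\times Z_m$. The ends of an edge tube are attached linearly to tubes about exceptional orbits in the boundaries of the vertex tubes. Define $N'\subset M'$ likewise. Linear isomorphisms of the vertex tubes induce an element of $\mathcal G_m$ at each end of an edge. They extend over the edge if these two elements lie in the same component.

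\smallskip\noindent\emph{Step 1: the vertices.}
Corresponding vertex tubes are isomorphic. At a finite vertex $\Gamma$, the pairs $(n,n)$ with $n\in N_G(\Gamma)$ realize every permutation of incident edges of equal order. Indeed this normalizer is $D_{2m}$ for $\Gamma=D_m$, $m\ge3$, and is $S_4$ for $\Gamma=D_2,A_4$. So we can choose the vertex isomorphisms compatibly with an isomorphism of the graphs.

Every vertex tube also has an automorphism that preserves each incident edge and reverses the orientation of the quotient. At a circle vertex take $n=w$ and let $u$ be complex conjugation. At a finite vertex, $S^2/\Gamma$ is the double of a triangle; take $(-r,r)$, where $r$ is the reflection in one side.

We may therefore assume that all vertex isomorphisms respect fixed orientations of $X$ and $X'$. The signs $\det u$ then agree at the two ends of each edge, so the isomorphisms extend over all edges of order at least three. Call an edge of order two \emph{bad} if the signs $\det n$ at its ends differ.

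\smallskip\noindent\emph{Step 2: the edges of order two.}
We show that the number of bad edges is even. By Step~1, $N'$ is obtained from $N$ by cutting each bad edge tube and regluing by $(w,1)$, which covers the identity of $Z_2/G$. The principal bundle $\partial Z_2\to\partial Z_2/G$ has the section
\[
 s(\theta)=[R_{-\theta},e^{i\theta}],\qquad 0\le\theta\le\pi,
\]
and $(w,1)$ sends $s(\theta)$ to $R_{-2\theta}w\cdot s(\theta)$. The loop $R_{-2\theta}w$ is not contractible in $G$. Each bad edge therefore changes the number $w_2$ of the principal bundle $\partial N\to\partial N/G$ by one. This number vanishes for both $N$ and $N'$, since the bundles extend over the complementary three-manifolds in $X$ and $X'$. So the number of bad edges is even.

In type VIII with $\Gamma=A_4$ there is only one edge of order two, and it cannot be bad. In type VII with $m\ge3$, in type VIII with $\Gamma=D_3$, and in type IX, there are exactly two such edges. Each has one end at the dihedral vertex.

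Let $z$ be the half-turn about the main axis of that dihedral group. It centralizes the group, so $(z,1)$ is an automorphism of the vertex tube covering the identity. It preserves the main axis and reverses the perpendicular axes. Hence it changes $\det n$ on both edges of order two, and not on the third edge. If both are bad, composing with $(z,1)$ repairs them. In type VII with $m=2$, any axis can serve as the main axis, so any two edges can be repaired.

We obtain an equivariant diffeomorphism $\Phi:N\to N'$.

\smallskip\noindent\emph{Step 3: the principal part.}
Along any edge we may still alter $\Phi$ by a loop in $\mathcal G_m$. We use the loops
\begin{equation}\label{eq:loops}
 (R_\theta,e^{i\theta}),\quad0\le\theta\le2\pi/m,
 \qquad\text{and}\qquad
 (R_\theta,1),\quad0\le\theta\le2\pi .
\end{equation}
On the surface $\partial N/G$, the first induces a Dehn twist about the belt circle $\partial Z_m/G$ of the edge. The second induces the identity there.

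Let $H$ be the closure of $X\setminus(N/G)$, and define $H'$ likewise. By hypothesis $H$ is a handlebody of genus $0$, $1$, or $2$ in type VII, VIII, or IX respectively. In type VIII a compressing disk of $H$ is bounded by a curve that crosses the belt circle of an edge of the cycle once. Two such curves on a torus differ by Dehn twists about that circle.

In type IX the three faces of the planar graph give compressing curves $\lambda_{12},\lambda_{13},\lambda_{23}$, where $\lambda_{ij}$ runs along the $i$th and $j$th paths of the theta graph. One belt circle on each path cuts $\partial H$ into two pairs of pants. The curves meet each pair of pants in three disjoint arcs joining distinct boundary circles. Such arcs are unique up to isotopy, so two such systems of curves differ by Dehn twists about the belt circles.

Using the first loop in \eqref{eq:loops}, we may thus assume that the map $\partial H\to\partial H'$ induced by $\Phi$ matches the compressing curves up to isotopy. It then extends to a diffeomorphism $\varphi:H\to H'$.

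Principal $G$-bundles over handlebodies are trivial. In trivializations over $H$ and $H'$, the boundary map of $\Phi$ is $(g,x)\mapsto(g\,\psi(x),\varphi(x))$ for some $\psi:\partial H\to G$. The second loop in \eqref{eq:loops} changes the class of $\psi$ in $\pi_1(G)=\Z/2$ on every curve that crosses the corresponding belt circle once. We can therefore make $\psi$ null-homotopic on the compressing curve in type VIII. In type IX we do so on $\lambda_{13}$ and $\lambda_{23}$, using the first and second paths.

Now $\psi$ extends over the compressing disks, and over the remaining ball because $\pi_2(G)=0$. Taking all extensions smooth and compatible with collars, we extend $\Phi$ to an equivariant diffeomorphism $M\to M'$.
\end{proof}

\subsection{The Schwarzenberger models}
\begin{proposition}\label{prop:W}
The action on $W_m$ has trivial principal isotropy, orbit space $S^3$, and the graph of type \textup{VII} with vertex $D_m$ and standard slice. It preserves a metric of nonnegative curvature. With $|h|=|y|=2$,
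\begin{equation}\label{eq:Wdata}
 \begin{gathered}
 H^*(W_m;\Z)=\Z[h,y]\big/\bigl(h^3,\ y^2-(m-1)hy+\tbinom m2h^2\bigr),\\
 w_2(W_m)=m\bar h,\qquad p_1(W_m)=(4-m^2)h^2 .
 \end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
The equation in \eqref{eq:Wm} defines an exact sequence of vector bundles over $\CP^2=\PP(R_2)$,
\[
 0\longrightarrow K_m\longrightarrow R_m\otimes\mathcal O\longrightarrow R_{m-2}\otimes\mathcal O(1)\longrightarrow0,
\]
and $W_m=\PP(K_m)$. For independent linear forms $l_1,l_2$, the fiber of $K_m$ over $l_1l_2$ is spanned by $l_1^m,l_2^m$. The fiber over $l_1^2$ is spanned by $l_1^m,l_1^{m-1}l_2$.

View $\PP(R_2)$ as the space of unordered pairs of points of $S^2$. Its orbit space is an interval, and there are three kinds of orbits.

A generic pair has stabilizer $C_2$, which interchanges $[l_1^m]$ and $[l_2^m]$. It acts on the fiber sphere as a half-turn, and its two fixed points give two edges of order two.

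A double point has stabilizer $T$, with slice weight two in the base and weight one on the fiber. This gives two circle vertices with slice $(1,2)$.

An antipodal pair has stabilizer $\OO(2)$. Its circle has slice weight one in the base and weight $m$ on the fiber, and its other component interchanges the poles of the fiber. The poles give one circle vertex with slice $(1,m)$. The equator gives a vertex $D_m$ with slice $\R\oplus\C_1$, and the remaining latitudes give an edge of order $m$.

This is the asserted graph. The orbit space is a closed three-manifold, and it is simply connected because $W_m$ is. So it is $S^3$.

Write $W_m=\mathcal P\times_{\SO(3)}S^2$, where $\mathcal P$ is the bundle of projective unitary frames of $K_m$. The group $G\times\SO(3)$ acts on $\mathcal P$ with cohomogeneity one, and both singular orbits have codimension two. The Grove--Ziller metric on $\mathcal P$ and O'Neill's formula give an invariant metric of nonnegative curvature on $W_m$.

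Finally $c(K_m)=(1+h)^{-(m-1)}$, which gives the ring. The vertical tangent bundle has Euler class $e=2y-(m-1)h$, and $e^2=(1-m^2)h^2$. Hence $c_1(W_m)=3h+e$ and $p_1(W_m)=3h^2+e^2$, as claimed.
\end{proof}

\subsection{The quadric}
\begin{proposition}\label{prop:Q}
The action on $Q^3$ has trivial principal isotropy, orbit space $S^3$, and the graph of type \textup{VIII} with $\Gamma=A_4$. Its finite slice is standard and its cycle is unknotted.
\end{proposition}
\begin{proof}
The quadratic invariant of a binary quartic vanishes exactly when its roots are projectively equivalent to the vertices of a regular tetrahedron, or when three roots coincide. Quartics of the first kind form the open set
\[
 \mathrm{PSL}_2(\C)/A_4\cong G\times_{A_4}\R^3,
\]
by the polar decomposition. This set contributes a standard vertex $A_4$ and three edges of orders $2,3,3$.

A quartic $l_1^3l_2$ has trivial stabilizer unless its roots are equal or antipodal. In these two cases the stabilizer is $T$, and the absolute tangent weights are $1,2,3$ and $1,1,3$. So there are two circle vertices, with slices $(2,3)$ and $(1,3)$, and the three edges end at them. As before, the orbit space is $S^3$.

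Now $Q^3=\SO(5)/(\SO(2)\times\SO(3))$, with $G$ embedded irreducibly in $\SO(5)$. For the symmetric metric, $Q^3/G$ is therefore an isometric quotient of the normal homogeneous space $G\backslash\SO(5)$. That space has positive curvature by Berger \cite{Berger}. Lemma~\ref{lem:cover} applies and shows that the cycle is unknotted.
\end{proof}

\subsection{Completion of the classification}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there is no finite vertex, Proposition~\ref{prop:weights} gives $N_{1,m}$, $N_{m,m+1}$, or $P_{m,1}$. Otherwise the graph is in \eqref{eq:survivors}, by Propositions~\ref{prop:weights} and~\ref{prop:polyhedral}. Proposition~\ref{prop:weights} and Lemma~\ref{lem:cover} show that $M$ satisfies the hypotheses of Proposition~\ref{prop:unique}. For the same reason so do the positively curved models $S^6$ and $\CP^3$. So do $W_m$ and $Q^3$, by Propositions~\ref{prop:W} and~\ref{prop:Q}. These models account for every graph in \eqref{eq:survivors}, and Proposition~\ref{prop:unique} identifies $M$ with one of them. Distinct entries of the list have distinct weighted graphs.

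The models $S^6$, $\CP^3$, and $Q^3$ are compact symmetric spaces. The models $N_{p,q}$ and $P_{a,b}$ are free isometric quotients of $G\times S^4$ and $G\times\CP^2$. Together with Proposition~\ref{prop:W}, this gives the invariant metrics of nonnegative curvature.
\end{proof}

\section{Actions with a commuting circle}\label{sec:circle}

\subsection{A relation among the weights}
\begin{lemma}\label{lem:relation}
Assume \eqref{eq:H} and $M^G=\emptyset$, and suppose that $M$ is diffeomorphic to neither $S^6$ nor $\CP^3$. Let $S^1\subset\Isom(M)$ be a circle commuting with $G$, and let $\alpha$ be the weight of $T\times S^1$ on $\mathfrak m$. At a fixed point of $T\times S^1$, the tangent weights $\alpha,\omega_1,\omega_2$ are pairwise linearly independent, and
\begin{equation}\label{eq:relation}
 \alpha=\pm\omega_1\pm\omega_2
\end{equation}
for some choice of the two signs.
\end{lemma}
\begin{proof}
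The weight $\alpha$ occurs because $\mathfrak m$ embeds in the tangent space. The torus acts with finite kernel. If two weights were dependent, a circle in their common kernel would have a fixed component of codimension two, contrary to \cite{GS}.

So we may write $\alpha=c_1\omega_1+c_2\omega_2$ with rational coefficients. Let $C$ be the identity component of $\ker\omega_1$. It acts irreducibly on $\mathfrak m$, and its fixed component through the point is a surface. Lemma~\ref{lem:matching} gives $\omega_2|_C=\pm\alpha|_C$, that is, $c_2=\pm1$. By symmetry $c_1=\pm1$.
\end{proof}

\subsection{Isometry groups of dimension at least four}
\begin{proof}[Proof of Theorem~\ref{thm:four}]
We may assume that $M$ is diffeomorphic to neither $S^6$ nor $\CP^3$. By \cite{GS} the identity component $L$ of $\Isom(M)$ has rank at most two. Since $\dim L\ge4$, it is nonabelian and has rank exactly two. Let $G$ be the three-dimensional subgroup belonging to a root, and let $S^1$ be the identity component of the kernel of that root. Then \eqref{eq:H} holds and $S^1$ commutes with $G$. By Proposition~\ref{prop:inputrest}(i), $M^G=\emptyset$, so Lemma~\ref{lem:relation} applies.

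If $G=\SU(2)$, the first assertion is Proposition~\ref{prop:inputrest}(ii). Let $G=\SO(3)$. The manifolds $N_{p,q}\cong S^2\times S^4$, $W_2$, $E_0$, and $E_1$ are in \eqref{eq:target}. By Theorem~\ref{thm:main} and Proposition~\ref{prop:inputrest}(iii), it remains to exclude the actions on
\[
 Q^3,\qquad W_m\ (m\ge3),\qquad P_{m,1},\qquad M_k,\qquad E_n\ (n\ge2).
\]

A circle vertex is an isolated singular orbit, so $S^1$ preserves it and fixes its two $T$-fixed points. Restricting \eqref{eq:relation} to $T$ shows that its slice $(p,q)$ satisfies
\[
 |p-q|=1 .
\]
But $Q^3$ has a slice $(1,3)$, $W_m$ has a slice $(1,m)$, and $M_k$ has a slice $(1,1)$. The model $P_{m,1}$ has both $(1,m)$ and $(1,m+1)$. This excludes the first four entries.

For $E_n$, let $B=\{eT\}\times S^2\subset F$. It is a component of $M^T$, so $S^1$ acts on it, and the action has a fixed point. By Lemma~\ref{lem:relation} the tangent weight there is nonzero. Thus $T\times S^1$ rotates $B$, with weights $\lambda$ and $-\lambda$ at two poles, and $\lambda|_T=0$.

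Let $\omega_+,\omega_-$ be the weights of the normal line of $F$ at these poles. They restrict to $T$ as $\alpha$ does. By \eqref{eq:relation}, each of them is $\alpha+\lambda$ or $\alpha-\lambda$. The degree of an equivariant line bundle over $B$ is $\pm(\omega_+-\omega_-)/\lambda$, so $2n\in\{0,2\}$. This proves the first assertion.

Now suppose $\dim L\ge5$. Since $L$ has rank two, $\dim L\ge6$. The maximal torus has a fixed point $x$, because $\chi(M)>0$. No root subgroup fixes $x$, again by Proposition~\ref{prop:inputrest}(i). So the orbit of $x$ has dimension $\dim L-2$, which is four or six. If it is four, the torus acts nontrivially on the normal plane by Lemma~\ref{lem:relation}. Then $L$ has cohomogeneity one, contrary to \cite{Verdiani}. Hence $L$ is transitive and eight-dimensional, and $M=\SU(3)/T^2$.
\end{proof}

\section{Global consequences and the remaining metric problem}\label{sec:global}

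\subsection{The list of diffeomorphism types}
\begin{proof}[Proof of Corollary~\ref{cor:global}]
By \cite[Theorem~1.1 and Section~6.4]{GL}, $N_{p,q}\cong E_0$, and $P_{m,1}$ is diffeomorphic to $S^2\times\CP^2$ if $m\equiv1\pmod3$ and to $M_1$ otherwise. The list now follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:inputrest}. All its members have torsion-free cohomology in even degrees only. For $W_m$ this is \eqref{eq:Wdata}, for $M_k$ it is proved in \cite[Section~4]{GL}, and for the others it is classical.

It remains to tell the members apart. Those with $b_2=1$ are $Q^3$ and the $E_n$. The quadric is not spin. The $E_n$ are spin, and the cube of a generator of $H^2(E_n)$ evaluates to $\pm n$.

Among those with $b_2=2$, the cubic form of $W_m$ is
\[
 \int_{W_m}(sh+te)^3=2t\bigl(3s^2-(m^2-1)t^2\bigr),
\]
which has three distinct real linear factors. By \cite[Sections~3--5]{GL} this fails for $S^2\times\CP^2$, the $M_k$, and $\Eflag$, and these manifolds are pairwise distinct. Finally $h^2$ is primitive, so the divisibility of $p_1(W_m)$ determines $m$.
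\end{proof}

\subsection{Limits of the classification}
Every manifold satisfying \eqref{eq:H} is now an explicit one, and the open questions concern the existence of metrics. We have not shown that any action in Theorem~\ref{thm:main} other than those on $S^6$, $\CP^3$, and $W_2$ preserves a positively curved metric, nor that it does not. Since all of them preserve nonnegatively curved metrics, any further exclusion there must use strict positivity.

A counterexample to \eqref{eq:target} under \eqref{eq:H} would be diffeomorphic to $Q^3$, $S^2\times\CP^2$, some $M_k$, some $E_n$ with $n\ge2$, or some $W_m$ with $m\ge3$. By Theorem~\ref{thm:four} and Proposition~\ref{prop:inputrest}(ii), the identity component of its isometry group would be exactly $\SO(3)$. For isometry groups of dimension at least four, the only undecided manifold is $S^2\times S^4$, and its isometry group would have dimension exactly four.

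\end{document}
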